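\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\EB}{\mathbf{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\ve}{\epsilon}
\newcommand{\lo}{\underline{\ell}}
\newcommand{\hi}{\overline{\ell}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Exact noise excitation rates for stochastic heat equations on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_tu=\frac12\Delta u+\lambda\sigma(u)\dot w$ on $(0,L)$, where $\dot w$ is space-time white noise and $|\sigma(z)|$ is comparable to $|z|$. The logarithm of the energy $\sE_t(\lambda)=(\E\|u_t\|_2^2)^{1/2}$ is known to be of order $\lambda^4$ as $\lambda\to\infty$. We find the constant. If $|\sigma(z)|/z\to\ell$ as $z\to\infty$, then $\lambda^{-4}\log\sE_t(\lambda)$ tends to $\ell^4t/8$ under Dirichlet conditions and to $\ell^4t/4$ under Neumann conditions. For general $\sigma$ the limit need not exist. We also find the exact rates of all moments of real order $p\geq1$ and, when $\sigma'(0)$ exists, of all negative moments and of the typical decay. For linear $\sigma$ we obtain every real moment and a full large deviation principle.
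\end{abstract}

\section{Introduction}

This paper determines how fast the solution of a stochastic heat equation on an interval grows, or decays, when the noise is made large. For $L>0$, our first equation is
\begin{equation}\label{eq:D}
\left|\begin{split}
&\partial_tu_t(x)=\tfrac12\Delta u_t(x)+\lambda\sigma(u_t(x))\dot w(t,x),\qquad 0<x<L,\\
&u_t(0)=u_t(L)=0.
\end{split}\right.
\end{equation}
Here $\dot w$ is space-time white noise and $\lambda>0$. The initial function $u_0$ is nonrandom, bounded and nonnegative, with $\int_0^Lu_0>0$. The function $\sigma$ is Lipschitz, and
\[
0<l_\sigma:=\inf_{z\neq0}|\sigma(z)/z|\leq L_\sigma:=\sup_{z\neq0}|\sigma(z)/z|<\infty.
\]
Solutions are mild solutions in the sense of Walsh \cite{Walsh}. We write $\|\cdot\|_q$ for the norm of $L^q(0,L)$, and call $\sE_t(\lambda):=(\E\|u_t\|_2^2)^{1/2}$ the energy.

Khoshnevisan and Kim \cite{KK} placed $\log\sE_t(\lambda)$ between multiples of $\lambda^2$ and $\lambda^4$. Foondun and Joseph \cite{FJ} proved that $\log\log\sE_t(\lambda)/\log\lambda\to4$, for both Dirichlet and Neumann conditions. Later work treats long times, other operators, other noises and other domains; see \cite{FN,LTF,CCL}. The constants in the upper and lower exponential bounds of these papers do not match, and so the bounds do not distinguish the two boundary conditions. Our aim is to identify the constants. They depend on the slope of $\sigma$ near zero and near infinity.

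\begin{definition}
Let $\lo_0$ and $\hi_0$ be the lower and upper limits of $|\sigma(z)|/z$ as $z\downarrow0$. Let $\lo(\lambda)$ and $\hi(\lambda)$ be the infimum and supremum of $|\sigma(z)|/z$ over
\[
e^{\lambda^4/\log\lambda}\leq z\leq e^{\lambda^4\log\lambda}.
\]
\end{definition}

\begin{definition}
Fix $t>0$ and $q\in[1,\infty]$. For real $p$, set
\[
\Lambda_p(\lambda):=\frac{\log\E\|u_t\|_q^p}{\lambda^4t},\qquad
\gamma_D(p):=\frac{\max(p,0)^3-p}{24}.
\]
\end{definition}

\begin{theorem}\label{th:D}
Let $u$ solve \eqref{eq:D}, and let $\gamma=\gamma_D$. The following hold as $\lambda\to\infty$.
\begin{enumerate}
\item[(a)] If $p\geq1$, then
\[
\lo(\lambda)^4\gamma(p)-o(1)\leq\Lambda_p(\lambda)\leq\hi(\lambda)^4\gamma(p)+o(1).
\]
This remains true with $u_t(x)$ in place of $\|u_t\|_q$, for each $x\in(0,L)$.
\item[(b)] If $0<p<1$, then $L_\sigma^4\gamma(p)-o(1)\leq\Lambda_p(\lambda)\leq l_\sigma^4\gamma(p)+o(1)$.
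\item[(c)] If $p<0$, then $\lo_0^4\gamma(p)-o(1)\leq\Lambda_p(\lambda)\leq\hi_0^4\gamma(p)+o(1)$.
\item[(d)] For each $\ve>0$ there is $c>0$ such that, for large $\lambda$, with probability at least $1-e^{-c\lambda^4}$,
\[
-\frac{\hi_0^4}{24}-\ve\leq\frac{\log\|u_t\|_q}{\lambda^4t}\leq-\frac{\lo_0^4}{24}+\ve.
\]
\end{enumerate}
\end{theorem}

The bounds in (a) match if $|\sigma(z)|/z$ converges at infinity. Those in (c) and (d) match if $\sigma'(0)$ exists. All of them match if $\sigma$ is linear. Part (d) may be compared with the large-noise theorem of Khoshnevisan, Kim, Mueller and Shiu \cite{KKMS}, which gives the upper bound $\exp(-c\lambda^2t)$ on the torus.

For nonlinear $\sigma$ and $0<p<1$ we prove only the bounds in (b). The next result shows that in this range the two limiting slopes do not determine the answer. It also shows that the energy has no limiting rate without some condition at infinity.

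\begin{proposition}\label{pr:sharp}
Consider \eqref{eq:D}.
\begin{enumerate}
\item[(i)] There is a $\sigma$ for which $\lambda^{-4}\log\sE_t(\lambda)$ does not converge.
\item[(ii)] Let $0<p<1$ and $u_0\equiv1$. There is a $\sigma$ with $\sigma(z)=z$ for all small and all large $z$, for which $\liminf_{\lambda\to\infty}\Lambda_p(\lambda)>\gamma_D(p)$.
\end{enumerate}
\end{proposition}

The numbers $p(p^2-1)/24$ are familiar as the long-time moment exponents of the \emph{linear} equation on $\R$. They were predicted by Kardar \cite{Ka87}, and proved for integers by X.~Chen \cite{Chen} and for all $p>0$ by Das and Tsai \cite{DT} and Ghosal and Lin \cite{GL}. The almost sure constant $-1/24$ appears in \cite{ACQ}. The proofs for noninteger $p$ rest on exact determinantal formulas, which are not available for \eqref{eq:D}. We use none of these results. Our proof has two main ideas.
\begin{enumerate}
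\item We integrate $u_t$ against an independent geometric Brownian motion, raise the result to the power $p$, and average over the Brownian motion. For linear $\sigma$ this gives an eigenfunction of the generator, up to boundary terms. For nonlinear $\sigma$ the error is explicit and has a usable sign. The functional is a continuum, dual form of the identity of Rains \cite{Rains} and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}; see \cite{LS} for polymers. The computation is related to the Gaussian integration by parts of Gu and Quastel \cite{GQ}, and the use of the sign to moment comparison principles such as \cite{JKM}.
\item We control the boundary by inserting a deterministic weight. With the right weights, the additional terms either have a sign or are of lower order.
\end{enumerate}

Our second equation, under the same hypotheses on $u_0$ and $\sigma$, is
\begin{equation}\label{eq:N}
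\left|\begin{split}
&\partial_tu_t(x)=\tfrac12\Delta u_t(x)+\lambda\sigma(u_t(x))\dot w(t,x),\qquad 0<x<L,\\
&\partial_xu_t(0)=\partial_xu_t(L)=0.
\end{split}\right.
\end{equation}
Define
\[
\gamma_N(p):=\begin{cases}\gamma_D(p),&p\leq1,\\[2pt]
\gamma_D(p)+\dfrac{p(p-1)^2}{8}=\dfrac{p(p-1)(2p-1)}{12},&p\geq1.\end{cases}
\]

\begin{theorem}\label{th:N}
For the solution of \eqref{eq:N}, statements (a)--(d) of Theorem \ref{th:D} hold with $\gamma=\gamma_N$. The pointwise statement in (a) holds uniformly in $x\in[0,L]$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] If $|\sigma(z)|/z\to\ell$ as $z\to\infty$, then
\[
\lim_{\lambda\to\infty}\frac{\log\sE_t(\lambda)}{\lambda^4}=
\begin{cases}\ell^4t/8&\text{for \eqref{eq:D}},\\ \ell^4t/4&\text{for \eqref{eq:N}}.\end{cases}
\]
\item[(ii)] If $\sigma(z)=z$, then $(\lambda^4t)^{-1}\log\|u_t\|_q$ satisfies a large deviation principle with speed $\lambda^4t$. For \eqref{eq:D} the rate function is $\frac{4\sqrt2}{3}(a+\frac1{24})^{3/2}$ when $a\geq-\frac1{24}$, and $+\infty$ otherwise. For \eqref{eq:N} it is the same when $a\leq\frac1{12}$, and equals $\frac a2+\frac{2\sqrt2}{3}(a+\frac1{24})^{3/2}$ when $a\geq\frac1{12}$.
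\end{enumerate}
\end{corollary}

The extra term in $\gamma_N$ corresponds to the binding of replicas to a wall, which Kardar studied in \cite{Ka85}. The closest rigorous result that we know is due to Lin \cite{Lin}. He found all positive moment exponents of the linear equation on the half-line at the critical Robin parameter $-1/2$, whereas the Neumann condition has parameter $0$. Replica calculations for the linear equation on an interval, at large times, can be found in \cite{BLD}.

Section 2 constructs the functional and develops what is common to both equations. Theorem \ref{th:D} and Proposition \ref{pr:sharp} are proved in Section 3, and Theorem \ref{th:N} and Corollary \ref{cor} in Section 4.

\section{Some estimates}

In this section $u$ solves either equation. Let $P_s$ and $K_s(x,y)$ be the semigroup and kernel of $\frac12\Delta$ with the corresponding boundary condition, and let $\langle f,g\rangle=\int_0^Lfg$. The time $t$ is fixed and $\lambda$ is large. Constants $c,C>0$ never depend on $\lambda$. We take the following facts from the literature.
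\begin{enumerate}
\item[(F1)] The solution is unique, Markov, and continuous on $(0,\infty)\times[0,L]$. It satisfies the equation weakly, and $\E\sup_{s\leq t}\|u_s\|_\infty^r<\infty$ for all $r>0$ \cite[Chapter 3]{Walsh}.
\item[(F2)] Solutions with the same noise and ordered initial functions remain ordered. In particular $u\geq0$ \cite{Mu,Ko,DMP}.
\item[(F3)] In the Dirichlet case, almost surely $\|u_s\|_1>0$ for all $s$ \cite[Theorem 2]{MN}.
\end{enumerate}
The last two are usually stated for continuous initial functions. They extend to bounded ones by approximation in $L^2$ and by restarting at a small positive time, respectively. Lemma \ref{lem:domain} below extends (F3) to the Neumann case.

We begin with a smoothing estimate of a standard type; compare \cite{CD,KKMS}.

\begin{lemma}\label{lem:smooth}
For each $r>0$ there are $c,C$ such that, with $h=c\lambda^{-4}$ and for all $s\geq0$,
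\[
\E\Big[\sup_{s+h\leq s'\leq s+2h}\|u_{s'}\|_\infty^r\,\Big|\,\mathcal F_s\Big]\leq C\lambda^C\|u_s\|_1^r.
\]
\end{lemma}

\begin{proof}
By the Markov property and Jensen's inequality we may assume that $s=0$ and $r\geq8$. Put $m=\|u_0\|_1$, and recall that $K_s\leq C_1s^{-1/2}$ for $s\leq1$. We claim that every Picard iterate $u^{(n)}$ satisfies
\[
\big(\E|u^{(n)}_s(x)|^r\big)^{2/r}\leq4C_1ms^{-1/2}P_su_0(x),\qquad 0<s\leq2h.
\]
This holds for $u^{(0)}_s=P_su_0$. If it holds for $n$, the inequalities of Burkholder and Minkowski bound the left side for $n+1$ by
\begin{multline*}
2(P_su_0(x))^2+C\lambda^2m\int_0^s\!\int_0^LK_{s-a}(x,y)^2a^{-1/2}P_au_0(y)\,\d y\,\d a\\
\leq(2C_1s^{-1/2}+C'\lambda^2)\,mP_su_0(x).
\end{multline*}
The claim follows if $c$ is small. Hence $(\E u_s(x)^r)^{1/r}\leq C\lambda^2m$ for $h/2\leq s\leq2h$.

Now restart the equation at time $h/2$. For $s\geq h$ the term $P_{s-h/2}u_{h/2}$ is at most $C\lambda^2\|u_{h/2}\|_1$. By the usual kernel estimates \cite{Walsh}, the increments of the stochastic convolution are at most $C\lambda^3m(|x-x'|^{1/2}+|s-s'|^{1/4})$ in $L^r(\Omega)$. Kolmogorov's criterion completes the proof.
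\end{proof}

\begin{lemma}\label{lem:domain}
Let $I$ be an open interval with closure in $(0,L)$. Let $v$ solve the Dirichlet equation on $I$, with the same noise as $u$ and with initial function $u_0|_I$. Then $v_t\leq u_t$ on $I$ almost surely.
\end{lemma}

\begin{proof}
Let $P^I$ and $K^I$ be the Dirichlet semigroup and kernel on $I$. Write
\[
J(u)_s:=\lambda\int_0^s\!\int_IK^I_{s-r}(\cdot,y)\sigma(u_r(y))\,w(\d r\,\d y),\qquad U:=u-J(u).
\]
By the weak formulation, $U$ is a bounded solution of the heat equation in $I$ with initial function $u_0$. Its boundary values are those of $u$, so they are nonnegative. The maximum principle gives $U_s\geq P^I_{s-r}U_r$ for $r\leq s$.

Set $U^n_s=P^I_{s-r}U_r$ with $r=\lfloor ns\rfloor/n$, and let $v^n$ solve $v^n=U^n+J(v^n)$. Then $v^n$ solves the Dirichlet equation between the times $j/n$ and jumps upward at these times. Thus $v^n\geq v$ by (F2). The quantity $e_n(s)=\E\|v^n_s-u_s\|^2_{L^2(I)}$ satisfies
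\[
e_n(s)\leq2\E\|U^n_s-U_s\|^2_{L^2(I)}+C\lambda^2\int_0^s\frac{e_n(r)}{\sqrt{s-r}}\,\d r.
\]
The first term tends to zero boundedly in $s\leq t$. By Gronwall's lemma, $e_n(t)\to0$.
\end{proof}

We now define the functional. It depends on $p\geq0$, on a number $\beta\in[l_\sigma\lambda,2L_\sigma\lambda]$, and on a \emph{weight}, meaning a function $\phi\in C^2[0,L]$ with $0<\phi\leq1$ on $(0,L)$. All estimates are uniform in $\beta$. Let $B$ be a standard Brownian motion independent of $w$. We write $\EB$ for expectation over $B$ alone, and put
\[
M(x):=\exp\big(\beta B(x)-\tfrac12p\beta^2x\big),\qquad\text{so that}\quad\EB M(x)^p=1.
\]
For bounded $f\geq0$ with $\|f\|_1>0$, set
\[
Y:=\langle f,\phi M\rangle,\qquad\rho:=\frac{f\phi M}{Y},\qquad F(x):=\int_x^L\rho,\qquad g_f(x):=\EB[Y^{p-1}M(x)],
\]
and
\[
H(f):=\EB Y^p,\qquad G(f):=\begin{cases}H(f)/p,&p>0,\\ \EB\log Y,&p=0.\end{cases}
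\]
Since $\rho$ is a probability density and $F'=-\rho$, we have, whatever $f$ and $B$ are,
\begin{equation}\label{eq:unif}
\int_0^L\rho\,(F-\tfrac12)=0,\qquad\int_0^L\rho\,(F-\tfrac12)^2=\frac1{12},\qquad\int_0^L\rho\,F(1-F)=\frac16.
\end{equation}

\begin{lemma}\label{lem:size}
If $p>0$, then $\EB\max M^p\leq C\lambda^2$ and
\[
c\lambda^{-2p}\langle f,\phi\rangle^p\leq H(f)\leq C\lambda^2\langle f,\phi\rangle^p.
\]
If $p=0$, then $0\leq G(f)-\log\langle f,\phi\rangle\leq C\lambda$.
\end{lemma}

\begin{proof}
Let $p>0$. Cut $[0,L]$ into at most $C\lambda^2$ intervals of length at most $\lambda^{-2}$. On an interval with left endpoint $a$, the process $M/M(a)$ is independent of $M(a)$. The $p$th moments of its maximum and minimum lie between two positive constants. Summing over the intervals gives the upper bounds. Keeping only the interval on which $f\phi$ has the largest integral gives the lower bound. For $p=0$, use Jensen's inequality and $Y\leq\langle f,\phi\rangle e^{\beta\max B}$.
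\end{proof}

The next lemma is the main computation.

\begin{lemma}\label{lem:identity}
Suppose in addition that $f\in C^2[0,L]$. Then $g=g_f$ belongs to $C^2[0,L]$,
\begin{equation}\label{eq:gprime}
g'(x)=(p-1)\beta^2\,\EB\big[Y^{p-1}M(x)(F(x)-\tfrac12)\big],
\end{equation}
and
\begin{multline}\label{eq:identity}
\EB\big[Y^{p-1}\langle f'',\phi M\rangle\big]+(p-1)\beta^2\,\EB\Big[Y^{p-2}\int_0^Lf^2\phi^2M^2\Big]\\
=\frac{p^2-1}{12}\beta^4H(f)+\sR(f),
\end{multline}
where
\begin{align*}
\sR(f)&:=\big[f'\phi g-f(\phi g)'\big]_0^L+\EB[Y^pR],\\
R&:=\int_0^L\rho\,\Big\{\frac{\phi''}{\phi}+2(p-1)\beta^2(F-\tfrac12)\frac{\phi'}{\phi}\Big\}.
\end{align*}
\end{lemma}

\begin{proof}
Let $Y_x$, $F_x$ and $\rho_x$ be the values of $Y$, $F(x)$ and $\rho(x)$ after $B(y)$ is replaced by $B(y)+\beta\min(x,y)$. Explicitly,
\begin{gather*}
Y_x=\int_0^L(f\phi M)(y)\,e^{\beta^2\min(x,y)}\,\d y,\\
F_x=\frac{e^{\beta^2x}}{Y_x}\int_x^Lf\phi M,\qquad\rho_x=\frac{e^{\beta^2x}}{Y_x}(f\phi M)(x).
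\end{gather*}
The Cameron--Martin formula gives $g(x)=\EB W_x$, where $W_x=e^{(1-p)\beta^2x/2}Y_x^{p-1}$. Direct differentiation shows that
\[
\partial_x\log Y_x=\beta^2F_x,\qquad\partial_xF_x=\beta^2F_x(1-F_x)-\rho_x.
\]
Therefore
\begin{align*}
\partial_xW_x&=(p-1)\beta^2(F_x-\tfrac12)W_x,\\
\partial_x^2W_x&=(p-1)\Big\{\beta^4\big[(p-1)(F_x-\tfrac12)^2+F_x(1-F_x)\big]-\beta^2\rho_x\Big\}W_x.
\end{align*}
These are continuous in $x$ and dominated by powers of $\max M$ and $1/\min M$, so we may differentiate under $\EB$. Undoing the shift gives \eqref{eq:gprime} and the analogous formula for $g''$. Multiply the latter by $f\phi$ and integrate. By \eqref{eq:unif},
\[
\int_0^Lf\phi g''=(p-1)\Big(\frac{p-1}{12}+\frac16\Big)\beta^4H(f)-(p-1)\beta^2\,\EB\Big[Y^p\int_0^L\rho^2\Big].
\]
By \eqref{eq:gprime}, $\int_0^Lf(\phi''g+2\phi'g')=\EB[Y^pR]$. The first term of \eqref{eq:identity} equals $\int_0^Lf''\phi g$, and two integrations by parts finish the proof.
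\end{proof}

\begin{definition}
A weight is an \emph{upper weight with constant $\kappa$} if $\sR(f)\leq\kappa H(f)$ for every nonzero, nonnegative $f\in C^2[0,L]$ that satisfies the boundary condition. It is a \emph{lower weight} if the reverse inequality holds. In both cases we put
\[
\Gamma:=\frac{p^2-1}{24}\beta^4+\frac\kappa2.
\]
\end{definition}

The nonlinearity enters only through
\[
D(f):=\EB\Big[Y^{p-2}\int_0^L\big(\lambda^2\sigma(f)^2-\beta^2f^2\big)\phi^2M^2\Big].
\]

\begin{proposition}\label{pr:ito}
Let $N$ be the local martingale
\[
N_s:=\lambda\int_0^s\!\int_0^L\sigma(u_r(y))\phi(y)g_{u_r}(y)\,w(\d r\,\d y).
\]
The process
\[
G(u_s)-N_s-\int_0^s\Big\{\Gamma H(u_r)+\frac{p-1}{2}D(u_r)\Big\}\,\d r
\]
is nonincreasing if $\phi$ is an upper weight, and nondecreasing if $\phi$ is a lower weight.
\end{proposition}

\begin{proof}
Stop when $\|u_s\|_\infty\geq n$ or $\|u_s\|_1\leq1/n$. These stopping times tend to infinity by (F1) and (F3). For $\ve\in(0,1]$ put
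\[
f_s=P_\ve u_s,\qquad Y_s=\langle f_s,\phi M\rangle=\langle u_s,P_\ve(\phi M)\rangle.
\]
Before the stopping time, $u_s$ has mass at least $1/(2n)$ on a fixed compact subinterval of $(0,L)$. Hence $c_n\min M\leq Y_s\leq C_n\max M$, uniformly in $\ve$.

Let $\Phi(y)=y^p/p$ if $p>0$, and $\Phi(y)=\log y$ if $p=0$. For fixed $B$, the weak formulation and It\^o's formula give
\begin{align*}
\d\Phi(Y_s)={}&\tfrac12Y_s^{p-1}\langle f_s'',\phi M\rangle\,\d s
+\tfrac{p-1}{2}\lambda^2Y_s^{p-2}\|\sigma(u_s)P_\ve(\phi M)\|_2^2\,\d s\\
&+\lambda Y_s^{p-1}\int_0^L\sigma(u_s)P_\ve(\phi M)\,w(\d s\,\d y).
\end{align*}
Average over $B$; the bounds on $Y_s$ justify the stochastic Fubini theorem. Since $f_s$ is smooth and satisfies the boundary condition, we can apply \eqref{eq:identity} and the inequality for $\sR(f_s)$ to the first term. This gives the stated monotonicity with the following replacements: $f_s$ for $u_s$ in $G$ and $H$, the function $\EB[Y_s^{p-1}P_\ve(\phi M)]$ for $\phi g_{u_s}$, and
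\[
\EB\Big[Y_s^{p-2}\big(\lambda^2\|\sigma(u_s)P_\ve(\phi M)\|_2^2-\beta^2\|f_s\phi M\|_2^2\big)\Big]
\]
for $D(u_s)$. As $\ve\to0$, we have $f_s\to u_s$ and $P_\ve(\phi M)\to\phi M$ boundedly and almost everywhere. Dominated convergence and It\^o's isometry show that every term converges in probability. Monotonicity is preserved in the limit.
\end{proof}

Let $p>0$. By (F1), $\sup_{s\leq t}H(u_s)$ is integrable. Proposition \ref{pr:ito} therefore has the following consequence.
\begin{enumerate}
\item[(M)] Let $\delta\geq0$ and let $\tau\geq\delta$ be a stopping time. If $\phi$ is an upper weight and $(p-1)D(u_s)\leq0$ for $\delta\leq s<\tau$, then $e^{-p\Gamma(s\wedge\tau)}H(u_{s\wedge\tau})$, $s\geq\delta$, is a supermartingale. If $\phi$ is a lower weight and $(p-1)D(u_s)\geq0$ for these $s$, it is a submartingale.
\end{enumerate}

We can now reduce the case $p\geq1$ to a choice of weights. Let $\psi(x)=\sin(\pi x/L)$ in the Dirichlet case and $\psi\equiv1$ in the Neumann case.

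\begin{proposition}\label{pr:high}
Let $\gamma(1)=0$ and $\gamma(p)>0$ for $p>1$. Suppose that for every $p\geq1$ and every $\beta$ there are an upper weight with $\phi\geq e^{-C\lambda^2}$ and a lower weight with $e^{-C\lambda^2}\psi\leq\phi\leq\psi$, both satisfying
\[
p\Gamma=\gamma(p)\beta^4+O(\lambda^2).
\]
Then statement (a) of Theorem \ref{th:D} holds with this $\gamma$. In the Neumann case it holds uniformly in $x$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:size}, $H(f)=e^{O(\lambda^2)}\|f\|_1^p$ for the upper weights, and $H(f)=e^{O(\lambda^2)}\langle f,\psi\rangle^p$ for the lower weights.

\emph{Step 1: Preliminary bounds.} If $\beta=\lambda L_\sigma$ then $D\leq0$, and if $\beta=\lambda l_\sigma$ then $D\geq0$. So (M) gives, for $s\leq t$,
\begin{equation}\label{eq:prelim}
\E\|u_s\|_1^p\leq e^{\gamma(p)L_\sigma^4\lambda^4s+C\lambda^2},\qquad
\E\langle u_s,\psi\rangle^p\geq e^{\gamma(p)l_\sigma^4\lambda^4s-C\lambda^2}.
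\end{equation}
Fix $\delta\in(0,t/2)$. Using \eqref{eq:prelim} with $2p$, and Lemma \ref{lem:smooth}, we also obtain
\begin{equation}\label{eq:apriori}
\E\|u_s\|_\infty^{2p}\leq e^{C\lambda^4},\qquad\delta\leq s\leq t.
\end{equation}

\emph{Step 2: Only large values of $u$ matter.} We claim that, for $\delta\leq s\leq t$ and large $\lambda$,
\begin{equation}\label{eq:step2}
\begin{split}
\E\|u_s\|_1^p&\leq\exp\big\{\lambda^4\big(\gamma(p)\hi(\lambda)^4s+C\delta\big)\big\},\\
\E\langle u_s,\psi\rangle^p&\geq\exp\big\{\lambda^4\big(\gamma(p)\lo(\lambda)^4s-C\delta\big)\big\},
\end{split}
\end{equation}
with $C$ independent of $\delta$. For $p=1$ this follows from \eqref{eq:prelim}, so let $p>1$. Put $z_1=e^{\lambda^4/\log\lambda}$ and $z_2=e^{\lambda^4\log\lambda}$.

Take the upper weight with $\beta=\lambda\hi(\lambda)$. For all $z\geq0$,
\[
\lambda^2\sigma(z)^2-\beta^2z^2\leq\lambda^2L_\sigma^2\,z\,(z_1+z^2/z_2).
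\]
By Young's inequality and Lemma \ref{lem:size},
\begin{align*}
D(f)&\leq C\lambda^2\big(z_1+\|f\|_\infty^2/z_2\big)\EB[Y^{p-1}\max M]\\
&\leq H(f)+C\lambda^{2p+2}\big(z_1^p+\|f\|_\infty^{2p}z_2^{-p}\big).
\end{align*}
Let $m(s)=\E H(u_s)$, which is continuous. By \eqref{eq:apriori}, $\E D(u_s)\leq m(s)+z_1^{2p}$ on $[\delta,t]$ for large $\lambda$. Since $p>1$, (F1) shows that $N$ is a martingale and that $D(u_s)$ is integrable. Taking expectations in Proposition \ref{pr:ito} gives
\[
m'\leq(\gamma(p)\beta^4+C\lambda^2)\,m+Cz_1^{2p}
\]
on $(\delta,t)$, in the sense of distributions. Hence
\[
m(s)\leq e^{(\gamma(p)\beta^4+C\lambda^2)(s-\delta)}\big(m(\delta)+Cz_1^{2p}\big).
\]

Next take the lower weight with $\beta=\lambda\lo(\lambda)$. The same estimates now apply to $-D$, and give
\[
m(s)\geq e^{(\gamma(p)\beta^4-C\lambda^2)(s-\delta)}\big(m(\delta)-Cz_1^{2p}\big).
\]
In both cases \eqref{eq:prelim} controls $m(\delta)$. In particular, in the second case $m(\delta)\geq e^{c\delta\lambda^4}$, which dominates $z_1^{2p}=e^{o(\lambda^4)}$. This proves \eqref{eq:step2}.

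\emph{Step 3: Other norms.} The first bound in \eqref{eq:step2} at time $t-h$, together with Lemma \ref{lem:smooth}, bounds $\E\|u_t\|_\infty^p$ from above. For the lower bounds, we have $\|u_t\|_q\geq c\langle u_t,\psi\rangle$ and
\[
\E u_t(x)^p\geq\E\big(P_\delta u_{t-\delta}(x)\big)^p\geq c\,\E\langle u_{t-\delta},\psi\rangle^p.
\]
Here we used conditional Jensen and $K_\delta(x,\cdot)\geq c_{\delta,x}\psi$. In the Neumann case this constant is uniform in $x$. Let $\lambda\to\infty$ and then $\delta\to0$.
\end{proof}

\section{The Dirichlet equation}

For $p\leq1$ we need to know that the density $\rho$ concentrates on a short interval. The next estimate shows that the Brownian motion forces this, for every $f$.

\begin{lemma}\label{lem:local}
If $0\leq p\leq1$, then
\[
\EB\Big[Y^p\int_0^LF(1-F)\,\d x\Big]\leq C\lambda^{-2/3}H(f).
\]
\end{lemma}

\begin{proof}
View $\rho$ as a measure on $[0,L]$. For $r>0$,
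\[
F(x)(1-F(x))\leq\rho([x-r,x+r])+\rho([0,x-r])\,\rho([x+r,L]).
\]
The first term has integral at most $2r$. The second vanishes unless $r<x<L-r$. For such $x$ write
\[
A=\int_0^{x-r}f\phi M,\qquad e^Z=\frac{M(x+r)}{M(x-r)},\qquad e^ZA'=\int_{x+r}^Lf\phi M.
\]
We may assume that $A,A'>0$. The variable $Z$ is independent of $(A,A')$ and is Gaussian with mean $-p\beta^2r$ and variance $2\beta^2r$. Thus $\EB e^{pZ}=1$, and the density of $Z$ is at most $e^{-pz/2}/(2\beta\sqrt{\pi r})$. Since $Y\geq A+e^ZA'$,
\begin{align*}
Y^p\rho([0,x-r])\,\rho([x+r,L])&\leq(A+e^ZA')^{p-2}Ae^ZA'\\
&=(AA')^{p/2}e^{pZ/2}\Big(2\cosh\frac{Z+\log(A'/A)}{2}\Big)^{p-2}.
\end{align*}
Now $p-2\leq-1$ and $\int_\R(2\cosh(z/2))^{-1}\d z=\pi$. Integrating over $Z$ first, we bound the expectation by
\[
\frac{\EB(AA')^{p/2}}{\beta\sqrt r}\leq\frac{\big(\EB A^p\;\EB(e^ZA')^p\big)^{1/2}}{\beta\sqrt r}\leq\frac{H(f)}{\beta\sqrt r}.
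\]
Choose $r=\lambda^{-2/3}$.
\end{proof}

\begin{lemma}\label{lem:Dweights}
Under the Dirichlet condition the following hold.
\begin{enumerate}
\item[(i)] For $p\geq0$, $\phi\equiv1$ is an upper weight with $\kappa=0$.
\item[(ii)] For $p\geq1$, $\phi=\sin(\pi x/L)$ is a lower weight with $\kappa=-\pi^2/L^2$.
\item[(iii)] For $0\leq p\leq1$, $\phi=(\sin(\pi x/L))^{\lambda^2}$ is a lower weight with $\kappa=-C\lambda^{10/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary term in $\sR(f)$ is $[f'\phi g]_0^L$. It is nonpositive because $f'(0)\geq0\geq f'(L)$. This proves (i), where $R=0$. In (ii) and (iii) the boundary term is zero.

In (ii), $\phi''/\phi=-\pi^2/L^2$. The functions $\phi'/\phi$ and $F$ are both nonincreasing. Chebyshev's correlation inequality and \eqref{eq:unif} give $\int\rho\,(F-\frac12)\phi'/\phi\geq0$, which proves (ii).

In (iii), the function $\theta=\phi'/\phi$ satisfies $\theta'=-\lambda^2\pi^2/L^2-\theta^2/\lambda^2$. Hence
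\[
\phi''/\phi=\theta^2+\theta'\geq\tfrac12\theta^2-C\lambda^2.
\]
Let $\tilde\theta$ be $\theta$ truncated at $\pm2\beta^2$. Then $|\tilde\theta'|\leq C\lambda^2$ and $\beta^2|\theta-\tilde\theta|\leq\theta^2/2$. Since $(F(1-F))'=2\rho(F-\frac12)$ and $F(1-F)$ vanishes at both endpoints,
\begin{align*}
R&\geq-C\lambda^2-2(1-p)\beta^2\int_0^L\rho\,(F-\tfrac12)\tilde\theta\\
&=-C\lambda^2+(1-p)\beta^2\int_0^L\tilde\theta'F(1-F)
\geq-C\lambda^2-C\lambda^4\int_0^LF(1-F).
\end{align*}
Now apply Lemma \ref{lem:local}.
\end{proof}

\subsection{Proof of Theorem \ref{th:D}}

Part (a) follows from Proposition \ref{pr:high} and Lemma \ref{lem:Dweights}(i),(ii).

For the other parts, it is enough to estimate $\|u_t\|_\infty$ from above and $\|u_t\|_1$ from below. Given $\delta\in[0,t)$ and $z_0\in(0,\infty]$, put
\[
\tau:=\inf\{s\geq\delta:\|u_s\|_\infty\geq z_0\},
\]
and let $\underline b$ and $\overline b$ be the infimum and supremum of $|\sigma(z)|/z$ over $0<z<z_0$. We use two choices. The \emph{global} choice is $\delta=0$ and $z_0=\infty$, for which $\tau=\infty$. The \emph{local} choice has $\delta$ and $z_0$ small, positive and independent of $\lambda$.

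\medskip\noindent\emph{Upper bounds on the solution.}
Let $0<p<1$, $\phi\equiv1$ and $\beta=\underline b\lambda$. Then $D(u_s)\geq0$ for $\delta\leq s<\tau$. Also $\E\|u_\delta\|_1^p\leq\|u_0\|_1^p$ by Jensen's inequality. By (M) and Lemmas \ref{lem:size} and \ref{lem:smooth},
\begin{equation}\label{eq:up}
\E\Big[\sup_{s\leq s'\leq s+h}\|u_{s'}\|_\infty^p;\ \tau>s-h\Big]\leq C\lambda^Ce^{\gamma_D(p)\underline b^4\lambda^4(s-\delta)},\qquad s\geq\delta+h.
\end{equation}
The global choice gives the upper bound in (b).

Next use the global form of \eqref{eq:up} with $p=1/2$, for which $\gamma_D(p)=-1/64$. A union bound over $O(\lambda^4)$ time intervals of length $h$ shows that every local choice satisfies
\begin{equation}\label{eq:tau}
\P(\tau\leq t)\leq e^{-l_\sigma^4\delta\lambda^4/100}\qquad\text{for large }\lambda.
\end{equation}
Let $a=-\lo_0^4/24+\ve$. The local form of \eqref{eq:up} gives
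\[
\P\big(\|u_t\|_\infty>e^{a\lambda^4t}\big)\leq\P(\tau\leq t)+C\lambda^C\exp\big\{\lambda^4\big(\gamma_D(p)\underline b^4(t-\delta)-pat\big)\big\}.
\]
We have $\gamma_D(p)/p\to-1/24$ as $p\downarrow0$, and $\underline b\to\lo_0$ as $z_0\downarrow0$. So the exponent is negative when $p$, $\delta$ and $z_0$ are small. This proves the upper bound in (d), which implies the lower bound in (c).

\medskip\noindent\emph{Lower bounds on the solution.}
Let $\phi$ be the weight in Lemma \ref{lem:Dweights}(iii), and put $X_s=\langle u_s,\phi\rangle$. Then $X_s\leq\|u_s\|_1$ and $X_0\geq e^{-C\lambda^2}$.

\emph{Step 1: Orders in $(0,1)$.} Take $\beta=L_\sigma\lambda$, so that $(p-1)D\geq0$. By (M) and Lemma \ref{lem:size},
\[
\E X_t^p\geq\exp\big\{\gamma_D(p)L_\sigma^4\lambda^4t-C\lambda^{10/3}\big\}.
\]
This completes (b).

\emph{Step 2: Small negative orders.} Let $0<\eta\leq1$. Use the functional with $p=0$ and $\beta^2=(1+\eta)\overline b^2\lambda^2$. Then $H=1$ and $\Gamma=-\beta^4/24-C\lambda^{10/3}$. Write $[N]$ for the quadratic variation of $N$. For $\delta\leq s<\tau$, Jensen's inequality gives
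\[
-D(u_s)\geq\eta\lambda^2\int_0^L\sigma(u_s)^2\phi^2\,\EB[(M/Y)^2]
\geq\eta\lambda^2\int_0^L\sigma(u_s)^2\phi^2g_{u_s}^2=\eta\,\frac{\d[N]_s}{\d s}.
\]
By Proposition \ref{pr:ito}, for $\delta\leq s\leq t$ and on $\{\tau>s\}$,
\[
-\eta G(u_s)\leq-\eta G(u_\delta)+\eta|\Gamma|s-\eta(N_s-N_\delta)-\frac{\eta^2}{2}\big([N]_s-[N]_\delta\big).
\]
The exponential of the last two terms has conditional mean at most one given $\mathcal F_\delta$. With Lemma \ref{lem:size}, this yields
\begin{equation}\label{eq:neg}
\E[X_s^{-\eta};\ \tau>s]\leq\exp\Big\{\frac{\eta(1+\eta)^2}{24}\overline b^4\lambda^4s+C\lambda^{10/3}\Big\}\,\E X_\delta^{-\eta}.
\end{equation}
The global choice gives
\begin{equation}\label{eq:negglobal}
\E X_s^{-\eta}\leq\exp\big\{\eta L_\sigma^4\lambda^4s/6+C\lambda^{10/3}\big\},\qquad s\leq t.
\end{equation}

Now make a local choice, and let $\eta\leq1/2$. By the Cauchy--Schwarz inequality, \eqref{eq:tau} and \eqref{eq:negglobal},
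\[
\E[X_t^{-\eta};\ \tau\leq t]\leq\exp\big\{\lambda^4\big(\eta L_\sigma^4t/6-l_\sigma^4\delta/200\big)+C\lambda^{10/3}\big\}.
\]
This tends to zero if $\eta<l_\sigma^4\delta/(100L_\sigma^4t)$. On $\{\tau>t\}$ we use \eqref{eq:neg}, and bound $\E X_\delta^{-\eta}$ by \eqref{eq:negglobal}. Given $\ve>0$, choose first $z_0$ and $\delta$, and then $\eta_0$, small enough. We obtain
\begin{equation}\label{eq:smallneg}
\limsup_{\lambda\to\infty}\frac{\log\E\|u_t\|_1^{-\eta}}{\lambda^4t}\leq\eta\Big(\frac{\hi_0^4}{24}+\ve\Big),\qquad0<\eta\leq\eta_0.
\end{equation}
These choices involve only $\ve$, $t$ and $\sigma$. In particular, $\eta_0$ does not depend on $L$ or $u_0$.

\emph{Step 3: All negative orders.} Let $p<0$ and take an integer $n\geq|p|/\eta_0$. Choose disjoint intervals $I_1,\dots,I_n$, with closures in $(0,L)$, on each of which $u_0$ has positive integral. Let $v^1,\dots,v^n$ be the solutions from Lemma \ref{lem:domain}. They are independent because they use disjoint parts of the noise, and $\|u_t\|_1\geq\|v^j_t\|_{L^1(I_j)}$ for every $j$. Hence
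\[
\E\|u_t\|_1^p\leq\prod_{j=1}^n\E\|v^j_t\|_{L^1(I_j)}^{p/n}.
\]
Apply \eqref{eq:smallneg} to each factor, and let $\ve\to0$. This is the upper bound in (c). The lower bound in (d) follows from it by Markov's inequality.\qed

\begin{remark}
Let $\sigma(z)=z$ and $p\geq1$. With $\beta=\lambda$ we have $D=0$, and the weights in Lemma \ref{lem:Dweights}(i),(ii) do not depend on $\lambda$. Thus (M) and Lemmas \ref{lem:smooth} and \ref{lem:size} give the sharper estimate
\[
\log\E\|u_t\|_q^p=\frac{p(p^2-1)}{24}\lambda^4t+O(\log\lambda).
\]
\end{remark}

\subsection{Proof of Proposition \ref{pr:sharp}}

(i) Take $\sigma(z)=z\,(2+\sin\log\log\log(|z|+20))$. It is Lipschitz and satisfies our hypotheses. Both $\lo(\lambda)$ and $\hi(\lambda)$ equal $2+\sin\log(4\log\lambda)+o(1)$. By Theorem \ref{th:D}(a), $\lambda^{-4}\log\sE_t(\lambda)$ has lower limit $t/8$ and upper limit $81t/8$.

(ii) Let $v$ solve the Dirichlet equation on $(0,3)$ with noise level $1$, coefficient $z\mapsto z$, and initial function $1_{[1,2]}$. For a small $T>0$ we have $\min_{[1,2]}v_T>1/4$ with positive probability. Adding a constant $a$ to the noise multiplies $v_T$ by $e^{aT}$ and replaces the law of the noise by an equivalent one. So, for some $c_0\in(0,1)$,
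\begin{equation}\label{eq:block}
\P\Big(\min_{[1,2]}v_T>1\Big)>c_0.
\end{equation}

Fix $\eta\in(0,1)$. Let $s_n$ equal $\eta$ on $[0,n]$, equal $1$ on $[n+1,\infty)$, and be linear in between. Put $\sigma_n(z)=z\,s_n(\big|\log|z|\big|)$. The functions $\sigma_n/\eta$ are uniformly Lipschitz and converge pointwise to the identity. By Gronwall's lemma and Kolmogorov's criterion, the corresponding solutions at time $T$ converge uniformly to $v_T$ in probability. Hence \eqref{eq:block} holds with coefficient $\sigma_n/\eta$ for some $n$. Take $\sigma=\sigma_n$.

Scaling space by $(\eta\lambda)^{-2}$ and time by $(\eta\lambda)^{-4}$ turns that equation into one with noise level $\lambda$ and coefficient $\sigma$. Let $I$ be the interval of length $(\eta\lambda)^{-2}$ centred at $L/2$. By (F2) and Lemma \ref{lem:domain}, if $u_s\geq1$ on $I$, then the same holds at time $s+T(\eta\lambda)^{-4}$ with conditional probability at least $c_0$. Iterate until time $t$ is passed. Since $\|u_s\|_1^p$ is a supermartingale,
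\[
\E\|u_t\|_1^p\geq|I|^p\,c_0^{\,1+t(\eta\lambda)^4/T}.
\]
Therefore $\liminf\Lambda_p(\lambda)\geq\eta^4T^{-1}\log c_0$. This exceeds $\gamma_D(p)$ when $\eta$ is small.\qed

\section{The Neumann equation}

Only the weights change. Put $\alpha:=(p-1)\beta^2/2$.

\begin{lemma}\label{lem:Nweights}
Under the Neumann condition the following hold.
\begin{enumerate}
\item[(i)] For $0\leq p\leq1$, $\phi\equiv1$ is an upper weight with $\kappa=0$.
\item[(ii)] For $p\geq1$, $\phi=e^{-\alpha x}$ is a lower weight with $\kappa=\alpha^2$.
\item[(iii)] For $p\geq1$, $\phi=e^{-\alpha x(L-x)/L}$ is an upper weight with $\kappa=\alpha^2+2\alpha/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $F(0)=1$ and $F(L)=0$, formula \eqref{eq:gprime} gives $g'(0)=\alpha g(0)$ and $g'(L)=-\alpha g(L)$. As $f'$ vanishes at both endpoints, the boundary term in $\sR(f)$ is
\[
f(0)g(0)\big(\alpha\phi(0)+\phi'(0)\big)+f(L)g(L)\big(\alpha\phi(L)-\phi'(L)\big).
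\]
In (i) this is nonpositive because $\alpha\leq0$, and $R=0$. In (ii) it is nonnegative, and $R=\alpha^2$ by \eqref{eq:unif}.

In (iii), $\theta=\phi'/\phi=\alpha(2x/L-1)$, so the boundary term is zero. Moreover
\[
\phi''/\phi=\theta^2+2\alpha/L\leq\alpha^2+2\alpha/L.
\]
Finally, $\theta$ is nondecreasing and $F$ is nonincreasing. Chebyshev's correlation inequality and \eqref{eq:unif} give $\int\rho\,(F-\frac12)\theta\leq0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:N}}

For $p\geq1$, the weights in Lemma \ref{lem:Nweights}(ii),(iii) lie between $e^{-C\lambda^2}$ and $1$. Both satisfy
\[
p\Gamma=\frac{p(p^2-1)}{24}\beta^4+\frac{p\alpha^2}{2}+O(\lambda^2)=\gamma_N(p)\beta^4+O(\lambda^2).
\]
Proposition \ref{pr:high} gives (a), uniformly in $x$.

For $p<1$ we have $\gamma_N=\gamma_D$. The upper bounds on the solution in Section 3.1 used the boundary condition only through the fact that $\phi\equiv1$ is an upper weight with $\kappa=0$. By Lemma \ref{lem:Nweights}(i) they hold here too. This gives the upper bounds in (b) and (d), and the lower bound in (c).

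For the three remaining bounds, choose an interval $I$ as in Lemma \ref{lem:domain} with $\int_Iu_0>0$. Then $\|u_t\|_1\geq\|v_t\|_{L^1(I)}$, and Theorem \ref{th:D} applies to $v$.\qed

\subsection{Proof of Corollary \ref{cor}}

For (i), take $p=q=2$ in part (a) of the two theorems. We have $\gamma_D(2)=1/4$, $\gamma_N(2)=1/2$, and $\log\sE_t(\lambda)=\frac12\lambda^4t\,\Lambda_2(\lambda)$.

For (ii), the theorems give $\Lambda_p(\lambda)\to\gamma(p)$ for every real $p$. Both $\gamma_D$ and $\gamma_N$ are finite and differentiable on $\R$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the large deviation principle with rate function $\sup_p\{pa-\gamma(p)\}$. The formula for $\gamma_D$ is immediate. For $\gamma_N$, note that $\gamma_N'(1)=1/12$, and that $\gamma_N(p)=\frac16(p-\frac12)^3-\frac1{24}(p-\frac12)$ when $p\geq1$.\qed

\end{document}
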